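# Exact and fast inference in compartmental models of epidemics with many compartments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact inference for partially observed stochastic compartmental models is widely regarded as intractable when there are many compartments. We prove that it takes nearly linear time once the compartments are of logarithmic size. Consider a model with $d$ counts, each of order $n\ge C\log d$, satisfying smoothness and detectability conditions. On typical data, a single-site Gibbs sampler approximates the exact conditional law of the whole latent epidemic, in total variation, after $d\,\mathrm{polylog}(d)$ updates, uniformly in $n$. The exact likelihood can be estimated to small relative error in nearly quadratic time. For identifiable parameters we prove a Bernstein–von Mises theorem at rate $\sqrt{nd}$ whenever $\log d=o(n)$, and compute the centre of the posterior in nearly linear time. No weak-interaction assumption is made. Detectability is automatic over bounded horizons, and we verify it over arbitrary horizons for classes of open models, including seasonally forced SEIR metapopulations.

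## 1 Introduction

A stochastic compartmental model moves individuals at random between classes that record disease state, age and location. Only a fraction of the moves are reported, so the likelihood is a sum over all latent epidemics compatible with the reports. For $m$ compartments of size about $n$, the forward algorithm handles about $n^m$ states. Fitting models with large $m$ is therefore a central computational problem in infectious disease statistics.

Whitehouse, Whiteley and Rimella [1] take this problem as their motivation. Their Poisson Approximate Likelihood (PAL) costs one pass through the model, and they prove that its maximiser is consistent as $n\to\infty$, with $m$ and the horizon $T$ fixed. They leave open the distribution theory needed for confidence intervals.

Letting $m$ and $T$ grow changes the problem. The model then has $d\asymp mT$ counts, and the standard error of a shared parameter is of order $(nd)^{-1/2}$. An approximation which replaces a count by its mean incurs a bias of order $1/n$, and this dominates when $d\gg n$. Section 7.3 gives an example. Approximations of this kind thus become unreliable in the large models for which they are most needed.

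We show that the exact problem can be solved at the cost of a PAL, up to constant and logarithmic factors. The workflow is:

1. compute a crude pilot estimate of the latent counts;
2. confine each count to a window of width about $\sqrt{n\log d}$ around its pilot, which discards negligible posterior mass;
3. run the Gibbs sampler for the exact discrete model inside this box;
4. use the samples to estimate the likelihood or its gradient.

Theorem 1 shows that step 3 mixes in nearly linear time, for $d$ as large as $e^{cn}$. Theorem 2 gives the resulting estimation theory.

Section 2 reviews related work, section 3 defines the models and section 4 gives the algorithms. The theorems are stated in section 5. Section 6 concerns over-dispersion, and section 7 verifies the assumptions in examples. Proofs are in the appendices.

## 2 Connections to the literature

#### Approximate likelihoods

Besides the PAL, there are Gaussian approximations [2, 3] and a categorical approximation for individual-based models [4]. Each replaces the likelihood by a tractable surrogate. We work with the likelihood itself.

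#### Simulation-based inference

Data augmentation has long been used for epidemics [5, 6], but we know of no earlier mixing bound for the present models that is polynomial in the number of compartments. Standard particle filters collapse in high dimension [7]. The block particle filter of [8] has dimension-free error bounds for local marginals under weak interaction, with a bias that persists as the number of particles grows. Worst-case hardness results for related count models appear in [9]. Our guarantees concern data generated by the model.

#### Mixing of Gibbs samplers

Dimension-free rates per sweep are known for banded Gaussian targets [10] and for well-conditioned log-concave densities on $\mathbb R^d$ [11]. These do not cover integer counts. Using log-concavity near a preliminary estimate follows Nickl and Wang [12].

Our mixing proof combines three known ideas. Lemma 3 is a form of the discrete Bochner identity of Boudou, Caputo, Dai Pra and Posta [13]; see also Chen and Wang [14]. The first step in proving Proposition 1 is the entropy conservation argument of Chen and Eldan [15], with a Gaussian variable cancelling a quadratic interaction as in [16]. Lemma 4 adapts Marton's [17] use of Dobrushin's coupling. Her constant involves the smallest conditional probability, which here tends to zero, so we measure influence differently. The annealing in Algorithm 2 is standard [18].

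## 3 Models

### 3.1 Notation

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_\infty$ for the maximum norm, $1_i$ for the $i$th unit vector, and $\Delta_if(x)=f(x+1_i)-f(x)$. A *box* is a product of finite intervals of integers. A matrix whose absolute row and column sums are at most $L$ has norm at most $L$; we use this repeatedly. Positive constants $c,C$ may change between occurrences and never depend on $n$ or $d$. Real arithmetic, evaluation of the model's elementary functions and uniform random numbers have unit cost.

### 3.2 Chain-binomial networks

A *network* with scale $n$ generates integers $z_1,\dots,z_d$ in order. Each node $v$ is of one of three kinds:

- *binomial:* $z_v=a_v(z)+\mathrm{Bin}(N_v(z),p_v(z/n))$;
- *Poisson:* $z_v=a_v(z)+\mathrm{Pois}(N_v\,p_v(z/n))$, with $N_v\equiv n$;
- *random effect:* $z_v$ is independent of earlier nodes, with mass proportional to $\exp\{-f_v(z_v/n)\}$ on a finite interval of integers.

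The functions $a_v,N_v,p_v$ depend only on earlier nodes, and $a_v,N_v$ are affine with integer coefficients. At binomial and Poisson nodes put $k_v=z_v-a_v$ and define the *residual*
$$\zeta_v(z)=k_v(z)-N_v(z)p_v(z/n).$$
Its conditional variance $\sigma_v^2$ is $N_vp_v(1-p_v)$ or $N_vp_v$, respectively. Let $\Sigma=\mathrm{diag}(\sigma_v^2)$.

We split $z=(x,y)$ into hidden and observed nodes, with joint mass function $p(x,y)$. A *realisation* is a value of $z$ with positive probability.

### 3.3 Latent compartmental and observation models

The Latent Compartmental Model of [1] has this form. Survival is a binomial node and immigration is a Poisson node. Each multinomial transition is a succession of binomial nodes, with the last destination receiving the remainder. Deterministic steps are omitted. Prevalence and incidence reports are further binomial nodes. The offsets $a_v$ form running totals, which accommodate aggregation in time, mis-reporting and spurious counts. If each compartment has boundedly many transitions and reporting channels, then $d=O(mT)$.

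#### SEIR example

There are $J$ patches. In patch $k$, suppressing its index, the survivors at time $t$ are $\bar S_t\sim\mathrm{Bin}(S_{t-1},\delta)$, and similarly $\bar E_t$ and $\bar I_t$. Then
$$F^{SE}_t\sim\mathrm{Bin}\Big(\bar S_t,\,1-\exp\Big\{-\xi_t\Big(\iota+\theta\sum_l\beta_{kl,t}\bar I_{l,t}/n\Big)\Big\}\Big),$$
$$F^{EI}_t\sim\mathrm{Bin}(\bar E_t,p_E),\quad F^{IR}_t\sim\mathrm{Bin}(\bar I_t,p_I),\quad F^0_t\sim\mathrm{Pois}(\alpha n),$$
$$S_t=\bar S_t-F_t^{SE}+F^0_t,\quad E_t=\bar E_t+F_t^{SE}-F_t^{EI},\quad I_t=\bar I_t+F_t^{EI}-F_t^{IR}.$$
The data are $Y_t\sim\mathrm{Bin}(F^{IR}_t,q)$ for $t\le T$. Here $\iota$ is an imported force of infection, and $\xi_t$ is either $1$ or a random effect node divided by $n$. We delete nodes that are not ancestors of the data. They do not affect the likelihood and can be simulated afterwards.

## 4 Gibbs sampling and exact likelihoods

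The algorithms use a pilot estimate $x^\circ=x^\circ(y)$, the constant $L$ of section 5.2, and a number $\rho\ge\log(3d)$ controlling the failure probability. Set
$$r=4L\sqrt{n\rho},\qquad\eta=r/n.$$
Let $\mathcal B$ be the box of integer vectors with $\|x-x^\circ\|_\infty\le2Lr$ whose random effects lie in their ranges. Define
$$V(x)=-\log p(x,y),\qquad \pi(x)\propto e^{-V(x)}\,\mathbb I[x\in\mathcal B].$$

**Algorithm 1 (smoothing).** Draw $x$ uniformly from $\mathcal B$. Repeatedly choose a hidden node $i$ uniformly and redraw $x_i$ from its conditional law under $\pi$. Each such step is an *update*.

**Algorithm 2 (likelihood).** Put $j_*=\lceil\sqrt{d\rho}\rceil$ and $\lambda_j=(j/j_*)^2$. For each $0\le j<j_*$, run Algorithm 1 independently $\lceil Cj_*/\varepsilon^2\rceil$ times with $\lambda_jV$ in place of $V$, and average $\exp\{-(\lambda_{j+1}-\lambda_j)V\}$ over the outputs. Return $\hat p$, the product of these averages multiplied by $|\mathcal B|$.

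For an unknown parameter $\theta$ we also use a pilot $\theta^\circ(y)$ and the ball $U=\{\theta:\|\theta-\theta^\circ\|\le2L\eta\}$.

**Algorithm 3 (estimation).** Start at $\theta^\circ$ and repeat the following $\lceil C\rho\rceil$ times. Run Algorithm 1 independently $\lceil\rho\rceil$ times at the current $\theta$. Add to $\theta$ the average of $-\partial_\theta V$ over the outputs, multiplied by $c/(nd)$, and project onto $U$. Return the final value $\hat\theta$.

A *local evaluation* computes the change in $V$ when one coordinate changes. In the SEIR example, with the forces of infection stored, one local evaluation at every node has the same order of cost as one PAL evaluation.

## 5 Accuracy and cost of exact inference

### 5.1 Notation and definitions

Fix $L\ge2$. Let $\mathcal R$ be the set of $z\in\mathbb R^d$ with $\|z-z^*\|_\infty\le n/L$ for some realisation $z^*$ satisfying $\|\zeta(z^*)\|_\infty\le n/L$. Suprema of derivatives of $p_v$ are taken over $\mathcal R/n$. Put
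$$K=(1+\rho^2/n)^2.$$

For laws $\mu,\nu$ on a box, let $\mu_i(\cdot|x)$ be the conditional law of coordinate $i$ given the others, and set
$$\mathcal E_i(\mu|\nu)=\mathbb E_{X\sim\mu}\,\mathrm{KL}\big(\mu_i(\cdot|X)\,\|\,\nu_i(\cdot|X)\big).$$

### 5.2 Assumptions

**Assumption 1 (no small counts).** On $\mathcal R$ we have $n/L\le N_v\le Ln$ and $1/L\le p_v\le L$, with $p_v\le1-1/L$ at binomial nodes.

**Assumption 2 (bounded influence).** On $\mathcal R/n$ the functions $p_v,f_v$ are twice continuously differentiable and $|f_v'|,|f_v''|\le L$. The row and column sums of
$$A_{vi}=|\partial_ik_v|+|\partial_iN_v|+\sup|\partial_ip_v|+\sum_j\sup|\partial_i\partial_jp_v|$$
are at most $L$.

**Assumption 3 (detectability).** For $z\in\mathcal R$ and all $h$, $\|h\|\le L\|D_x\zeta(z)h\|$. Every realisation $z=(x,y)$ with $\|\zeta(z)\|_\infty\le n/L$ satisfies
$$\|x-x^\circ(y)\|_\infty\le L\|\zeta(z)\|_\infty.$$

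Since $L$ is arbitrary, interactions need not be weak, and a patch may interact with every other patch. Assumption 3 is a deterministic property of the mean dynamics: the reports keep noise from accumulating unseen. Section 7 verifies it with pilots computed in linear time.

**Assumption 4 (unknown parameters).** There are no random effects, and only the $p_v$ depend on $\theta\in\Theta$, an open subset of $\mathbb R^{d_\theta}$. For each $\theta\in\Theta$, with $\mathcal R$ defined using $\theta$, the following hold on $\mathcal R\times\{\theta':\|\theta'-\theta\|\le1/L\}$.

- Assumptions 1 and 2 hold, with the $p_v$ jointly $C^2$ and with $j$ in $A_{vi}$ also ranging over the components of $\theta$.
- The first and second $\theta$-derivatives of $p_v$ are bounded by $L$.
- For all $h,u$, $\ \|h\|+n\sqrt d\,\|u\|\le L\|D_x\zeta\,h+D_\theta\zeta\,u\|$.

The pilots depend only on $y$, and for realisations as in Assumption 3,
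$$\|x-x^\circ\|_\infty+n\|\theta-\theta^\circ\|\le L\|\zeta(z;\theta)\|_\infty.$$

### 5.3 Main theorems and outline of the proof

**Localisation.** With high probability every residual is at most $r$, so $\mathcal B$ carries almost all posterior mass.

**Curvature.** On $\mathcal B$ the Hessian of $V$ is close to
$$Q=(D\zeta)^\top\Sigma^{-1}D\zeta,\quad\text{evaluated at the pilot}.$$
Detectability makes $Q$ well conditioned. The remainder is small coordinate by coordinate, but its sum over coordinates can be large, so we cannot replace $\pi$ by a Gaussian.

**Mixing on the lattice.** The main step is the following inequality. Write $H_{ij}=\Delta_i\Delta_jV$ and $M_{ij}=1-e^{-H_{ij}}$, where $V$ is defined up to two steps beyond the box.

**Proposition 1.** *For $\kappa,\Lambda>0$ there exist $\eta_0,C>0$ with the following property. Let $\pi\propto e^{-V}$ on a box of any dimension with sides of length at most $w$. Let $Q,G$ be symmetric, with $G$ entrywise nonnegative and its row sums at most $\Lambda$. Suppose that throughout the box*
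$$Q\succeq(\kappa/n)\mathrm{Id},\qquad|Q_{ij}|\le G_{ij}/n,\qquad|H_{ij}(x)-Q_{ij}|\le\eta G_{ij}/n.$$
*If $\eta\le\eta_0$ and $n\ge\max(w,1/\eta_0)$, then $M(x)\succeq\frac{\kappa}{2n}\mathrm{Id}$, and every law $\mu$ on the box satisfies*
$$\mathrm{KL}(\mu\|\pi)\le C(1+\eta^2w^2/n)^2\sum_i\mathcal E_i(\mu|\pi).$$

These steps give the main result.

**Theorem 1.** *Let Assumptions 1–3 hold. There is $C=C(L)$ such that, if $n\ge C\rho$, the following hold for all $\varepsilon\in(0,1/2)$ and all $y$ in a set of probability at least $1-e^{-\rho}$.*

*(a) After $CKd\log(d\rho/\varepsilon)$ updates, the law of the output of Algorithm 1 is within $\varepsilon+e^{-\rho}$ of $p(\cdot|y)$ in total variation.*

*(b) With $CKd^2\rho\,\varepsilon^{-2}\log(d\rho/\varepsilon)$ updates in total, Algorithm 2 achieves $|\hat p/p(y)-1|\le\varepsilon+e^{-\rho}$ with probability at least $3/4$.*

*(c) Each update needs at most $C\rho$ local evaluations on average.*

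Take $\rho=\log(3d/\varepsilon)$. Then $K\le4\rho^2$, so the costs are bounded independently of $n$. If $n\ge\rho^2$, part (a) needs $O(d\log(d/\varepsilon))$ updates, the order needed just to visit $d$ coordinates at random.

For estimation, include the $\theta$-derivatives in $Q$ and define the information matrix
$$\mathcal I=Q_{\theta\theta}-Q_{\theta x}Q_{xx}^{-1}Q_{x\theta}.$$

**Theorem 2.** *Consider a sequence of networks satisfying Assumption 4 with fixed $L$ and $\Theta$, such that $n\to\infty$ and $\log d=o(n)$. Let the data be generated under $\theta^*\in\Theta$, and put $\rho=(d_\theta+4)\log(nd)$. With probability tending to one, the eigenvalues of $\mathcal I/(nd)$ lie in $[c,C]$. With $O(Kd\rho^3)$ updates, Algorithm 3 returns $\hat\theta=\theta^*+O_P((nd)^{-1/2})$ satisfying the following.*

*(a) For deterministic $u=O((nd)^{-1/2})$, the exact likelihood obeys*
$$\log\frac{p_{\theta^*+u}(y)}{p_{\theta^*}(y)}=u^\top\mathcal I(\hat\theta-\theta^*)-\tfrac12u^\top\mathcal Iu+o_P(1).$$

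*(b) For any bounded prior density, continuous and positive at $\theta^*$, the exact posterior is within $o_P(1)$ of $\mathcal N(\hat\theta,\mathcal I^{-1})$ in total variation.*

*(c) If $\mathcal I/(nd)$ is within $o_P(1)$ of a deterministic sequence, then $\mathcal I^{1/2}(\hat\theta-\theta^*)\Rightarrow\mathcal N(0,\mathrm{Id})$.*

In case (c), Wald regions have asymptotically correct coverage, and (a) shows that $\hat\theta$ is efficient in the sense of Hájek and Le Cam.

## 6 Dealing with over-dispersion

Theorem 1 allows over-dispersed dynamics through random effect nodes. In the SEIR example, $\xi_t$ may have variance of order one, with any smooth positive density on a compact interval of positive numbers, discretised at mesh $1/n$. The sampler updates these variables along with the counts.

A random effect has no residual, so Assumption 3 requires the data to locate it. Proposition 4 shows that they do for transmission noise. We make no corresponding claim for over-dispersed reporting.

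## 7 Discussion and examples

In this section $L_0\ge2$ is a fixed constant.

### 7.1 Bounded horizons

Over a bounded horizon, as in the theory of [1], nothing need be assumed about which compartments are observed.

**Proposition 2.** *Suppose there are no random effects and the nodes form at most $L_0$ consecutive layers, each depending only on earlier layers. Let $\bar z$ be the deterministic path solving $\zeta(\bar z)=0$. Suppose the bounds of Assumptions 1 and 2 hold with constant $L_0$ on $\{\|z-\bar z\|_\infty\le n/L_0\}$. Then Assumptions 1–3 hold with $x^\circ=\bar x$ and $L=L(L_0)$. If Assumption 4 also holds, so does the condition in Theorem 2(c).*

### 7.2 Long horizons

The next two results assume no stability of the epidemic dynamics. Their constants do not depend on the number of patches or on $T$.

**Proposition 3.** *Consider a model from section 3.3 with known initial counts, no random effects and unaggregated incidence data. Suppose that individuals move only within patches of at most $L_0$ compartments, and that survival probabilities are at most $1-1/L_0$. Suppose every node with non-constant $p_v$ is a transition count with a binomial report. Then Assumptions 1 and 2 imply Assumption 3, with a larger $L$.*

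Infection may also be observed only indirectly.

**Proposition 4.** *In the SEIR example let $T\ge3$, and fix $\delta,p_E,p_I,q\in(0,1)$ and $\alpha,\iota>0$. Let $\theta$, the $\xi_t$, and the known initial counts divided by $n$ lie in $[1/L_0,L_0]$. Let any functions $f_v$ have two continuous derivatives bounded by $L_0$. Suppose each matrix $(\beta_{kl,t})_{k,l}$ is nonnegative with row and column sums at most $L_0$. Then Assumptions 1–3 hold.*

*If also $\xi\equiv1$ and the row sums are at least $1/L_0$, then Assumption 4 holds with $\Theta=(1/L_0,L_0)$.*

### 7.3 Comparison with the PAL

Take $J$ independent patches and one time step, with independent $S,I\sim\mathrm{Pois}(n)$, infections $F\sim\mathrm{Bin}(S,1-e^{-I/n})$, and reports $Y\sim\mathrm{Bin}(F,\theta)$, where $\theta\in(1/4,3/4)$. The PAL evaluates the infection probability at the mean. Its maximiser is $\bar Y/\{n(1-e^{-1})\}$, with variance $O(1/(nJ))$. Since
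$$\mathbb Ee^{-I/n}=\exp\{n(e^{-1/n}-1)\}=e^{-1}\{1+1/(2n)+O(n^{-2})\},$$
its bias is asymptotic to $-\theta^*/\{2(e-1)n\}$.

Assumption 4 holds with this estimator as $\theta^\circ$: Proposition 2 controls the hidden nodes, and each report then determines $\theta$. For $n\ll J=e^{o(n)}$, the PAL error is of order $1/n$, whereas Algorithm 3 attains the smaller order $(nJ)^{-1/2}$.

### 7.4 Opportunities for further research

The constants here are not optimised and may be large. Their practical size needs numerical study.

The logarithmic threshold is where the large-count regime ends: if $n\le\frac12\log d$, some of $d$ independent $\mathrm{Pois}(n)$ counts vanish with high probability. We prove no hardness result below it. Fade-outs, and counts of very different orders of magnitude, are outside our assumptions.

## A Proofs and supporting results for section 5

### A.1 Localisation and curvature

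The condition $n\ge C\rho$ makes $\eta$ and $1/n$ as small as required. Call a realisation *typical* if $\|\zeta\|_\infty\le r$. Its hidden part then lies in $\mathcal B$.

**Lemma 1.** *The probability of an atypical realisation is at most $e^{-2\rho}$. Hence $\mathcal Y=\{y:\mathbb P(\text{atypical}\mid y)\le e^{-\rho}\}$ has probability at least $1-e^{-\rho}$.*

*Proof.* A partial realisation with residuals at most $r$ extends to a typical one, by choosing $k_v=\lfloor N_vp_v\rfloor$ at later count nodes. So Assumption 1 applies up to and including the first node whose residual exceeds $r$ in absolute value. Its conditional variance is at most $L^2n$. Bernstein's inequality for binomial and Poisson variables bounds the probability by
$$2d\exp\Big\{-\frac{r^2}{2(L^2n+r/3)}\Big\}\le2de^{-6\rho}\le e^{-2\rho}.$$
Markov's inequality gives the second claim. ∎

Fix $y\in\mathcal Y$ and a typical realisation $z^*=(x^*,y)$. The convex set $\mathcal C=\{\|z-z^*\|_\infty\le4Lr\}\subset\mathcal R$ contains $(x^\circ,y)$ and $\mathcal B\times\{y\}$, even after enlarging $\mathcal B$ by two steps. Extend $V$ to $\mathcal C$ using the Gamma function, and put
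$$G_{ij}=\mathbb I[i=j]+\sum_v\big(A_{vi}A_{vj}+\sup|\partial_i\partial_jp_v|\big).$$
This symmetric matrix has row sums at most $1+L^2+L$.

**Lemma 2.** *On $\mathcal C$, for hidden coordinates $i,j$,*
$$|\partial_iV|\le C\eta,\qquad|Q_{ij}|\le CG_{ij}/n,\qquad|\partial_i\partial_jV-Q_{ij}|\le C\eta G_{ij}/n.$$
*Also $Q\succeq(L^4n)^{-1}\mathrm{Id}$.*

*Proof.* We have $\partial_i\zeta_v=\partial_ik_v-p_v\partial_iN_v-(N_v/n)\partial_ip_v=O(A_{vi})$. So $|\zeta_v|\le Cr$ on $\mathcal C$. Thus $k_v\ge cn$, and $N_v-k_v\ge cn$ at binomial nodes. In particular $p(x,y)>0$ on $\mathcal B$.

With $u=np$, a binomial node contributes to $V$ the term
$$\phi(k,N,u)=\log\frac{\Gamma(k+1)\Gamma(N-k+1)}{\Gamma(N+1)}-k\log\frac un-(N-k)\log\Big(1-\frac un\Big).$$
A Poisson node contributes $\phi(k,u)=\log\Gamma(k+1)-k\log u+u$. The first two derivatives of $\log\Gamma(t+1)$ are $\log t+O(1/t)$ and $1/t+O(1/t^2)$. Differentiating and substituting $k=Np+O(r)$ gives, in both cases,
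$$\nabla\phi=O(\eta),\qquad\nabla^2\phi=\sigma^{-2}\nabla\zeta\nabla\zeta^\top+O(\eta/n),$$
where $\zeta=k-Nu/n$ is differentiated in the arguments of $\phi$. By the chain rule,
$$\partial_i\partial_j\phi_v=\sigma_v^{-2}\partial_i\zeta_v\,\partial_j\zeta_v+O(\eta/n)\big(A_{vi}A_{vj}+\sup|\partial_i\partial_jp_v|\big).$$
Across $\mathcal C$, $\sigma_v^2$ changes by a factor $1+O(\eta)$, and $\partial_i\zeta_v$ changes by $O(\eta)A_{vi}$. A random effect adds $O(1/n)$ to one first derivative and $O(1/n^2)$ to one diagonal second derivative. Summing over nodes gives the three bounds. The last claim follows from Assumption 3 and $\sigma_v^2\le L^2n$. ∎

Differences are averages of derivatives, so the same bounds hold for $\Delta_iV$ and $H_{ij}$ on $\mathcal B$.

### A.2 Mixing on the lattice

Here $\pi\propto e^{-V}$ is any positive law on a box $\mathcal B=\prod_i\{l_i,\dots,u_i\}$, extended by zero outside it. Put $b_i(x)=\pi(x+1_i)/\pi(x)$. For a function $g$, write $g_i=\Delta_ig$, $\omega_i=b_ig_i$, and
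$$\mathcal Lg(x)=\sum_i\big\{g_i(x-1_i)\,\mathbb I[x_i>l_i]-\omega_i(x)\big\}.$$
Shifting the summation variable gives
$$\mathbb E[f\mathcal Lg]=\mathbb E[\omega\cdot\Delta f].\tag{1}$$

**Lemma 3.** *With $g_{ij}=\Delta_i\Delta_jg$,*
$$\mathbb E(\mathcal Lg)^2=\mathbb E[\omega^\top M\omega]+\sum_{x\in\mathcal B}\sum_{i,j}\pi(x+1_i+1_j)g_{ij}(x)^2+R,\tag{2}$$
*where*
$$R=\sum_i\mathbb E\Big[g_i^2\big(b_i\mathbb I[x_i=l_i]+b_i^2e^{-H_{ii}}\mathbb I[x_i=u_i-1]\big)\Big]\ge0.$$
*If $M(x)\succeq P$ throughout $\mathcal B$ for a positive definite matrix $P$, then*
$$\mathrm{Var}f\le\mathbb E[\Delta f^\top P^{-1}\Delta f].\tag{3}$$

*Proof.* By (1), $\mathbb E(\mathcal Lg)^2=\sum_{x,i}\pi(x+1_i)g_i\Delta_i\mathcal Lg$. Write $\pi_{ij}=\pi(x+1_i+1_j)$.

Consider the first term in the $j$th summand of $\mathcal Lg$. Points with $x_j>l_j$ contribute $\sum\pi_{ij}(g_i+g_{ij})g_{ij}$, after shifting $x$ by $1_j$. Points with $x_j=l_j$ contribute only when $i=j$, and give the first part of $R$. The second term contributes
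$$\sum\big\{\pi b_ib_jg_ig_j-\pi_{ij}g_i(g_j+g_{ij})\big\}.$$
The terms $\pi_{ij}g_ig_{ij}$ cancel. Finally, $\pi_{ij}=\pi b_ib_je^{-H_{ij}}$ except when $i=j$ and $x_i=u_i-1$, where $\pi_{ij}=0$. This gives the second part of $R$ and proves (2).

By (1), $\mathcal L$ is self-adjoint and its kernel consists of the constants. Solve $\mathcal Lg=f-\mathbb Ef$. Then (2) gives $\mathbb E[\omega^\top P\omega]\le\mathrm{Var}f$, while (1) gives $\mathrm{Var}f=\mathbb E[\omega\cdot\Delta f]$. Cauchy–Schwarz yields (3). ∎

**Lemma 4.** *Let $\nu$ be positive on a box. Let $a$ be a nonnegative matrix with row and column sums at most $1/2$. Suppose that whenever $x,x'$ differ only at $j\ne i$, and $x''$ is arbitrary,*
$$\sum_b\frac{\{\nu_i(b|x)-\nu_i(b|x')\}^2}{\nu_i(b|x'')}\le a_{ij}^2.\tag{4}$$
*Then $\mathrm{KL}(\mu\|\nu)\le3\sum_i\mathcal E_i(\mu|\nu)$ for every $\mu$.*

*Proof.* By continuity take $\mu$ positive. Let $\beta_j(x)$ be the total variation distance between $\mu_j(\cdot|x)$ and $\nu_j(\cdot|x)$.

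Fix $i$ and $x_{<i}$. Run Gibbs samplers for $\mu(\cdot|x_{<i})$ and $\nu(\cdot|x_{<i})$, choosing the same coordinate and coupling its updates maximally. The compact convex set of couplings of these two laws is preserved, so it contains a stationary coupling $(X,X')$. Put $P_j=\mathbb P(X_j\ne X_j')$. By Cauchy–Schwarz, (4) bounds the corresponding total variation distance by $a_{ij}$. Stationarity therefore gives $P\le\mathbb E_\mu[\beta|x_{<i}]+aP$ entrywise. Hence
$$aP\le\bar a\,\mathbb E_\mu[\beta|x_{<i}],\qquad\bar a=\sum_{k\ge1}a^k,\tag{5}$$
and $\bar a$ has row and column sums at most $1$.

Let $\mathsf p=\mathbb E\mu_i(\cdot|X)$ and $\mathsf q=\mathbb E\nu_i(\cdot|X')$. These are the laws of coordinate $i$ given $x_{<i}$ under $\mu$ and $\nu$. Put $\mathsf m=\mathbb E\nu_i(\cdot|X)$. The entropy inequality $\mathbb E_{\mathsf p}f\le\mathrm{KL}(\mathsf p\|\mathsf m)+\log\mathbb E_{\mathsf m}e^f$, with $f=\log(\mathsf m/\mathsf q)$, gives
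$$\mathrm{KL}(\mathsf p\|\mathsf q)\le2\,\mathrm{KL}(\mathsf p\|\mathsf m)+\chi^2(\mathsf m\|\mathsf q).$$
By convexity, the $\mu$-average of $\mathrm{KL}(\mathsf p\|\mathsf m)$ over $x_{<i}$ is at most $\mathcal E_i(\mu|\nu)$.

Since $1/\mathsf q\le\mathbb E[1/\nu_i(\cdot|X')]$, (4) also holds with denominator $\mathsf q$. Changing $X$ into $X'$ one coordinate at a time, the triangle inequality in $\ell^2(1/\mathsf q)$ gives $\chi^2(\mathsf m\|\mathsf q)\le(aP)_i^2$. By (5) and Jensen's inequality, its average is at most $\sum_j\bar a_{ij}\mathbb E_\mu\beta_j^2$. Sum over $i$, using the chain rule for relative entropy and Pinsker's bound $\mathbb E_\mu\beta_j^2\le\mathcal E_j(\mu|\nu)/2$. ∎

**Proof of Proposition 1.** Let $C_1\ge1$ be the absolute constant found in Step 2, and put
$$\tau=\eta w\Lambda/n,\qquad s=4\Lambda/n+4C_1^2\tau^2.$$
For small $\eta_0$ we have $s\le1/8$. Since $\|Q\|\le\Lambda/n$, the matrix $\Gamma=(s\,\mathrm{Id}-Q)^{1/2}$ exists and $\|\Gamma\|^2\le s$.

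*Step 1: removing the quadratic interaction.* Observe $Z_t=t\Gamma X+W_t$ for $0\le t\le1$, where $W$ is an independent Brownian motion. Let $\pi^t$ and $\mu^t$ be the conditional laws of $X$ given the path up to $t$, under the priors $\pi$ and $\mu$. Then
$$\pi^t(x)\propto\pi(x)\exp\{Z_t\cdot\Gamma x-tx^\top\Gamma^2x/2\}.$$
The second differences of $-\log\pi^t$ are
$$H^t=(1-t)Q+ts\,\mathrm{Id}+(H-Q).$$
They satisfy $|H^t_{ij}|\le ts\,\mathbb I[i=j]+2G_{ij}/n\le1$. As $|1-e^{-h}-h|\le h^2$ for $|h|\le1$, the corresponding matrix $M^t$ obeys
$$\|M^t-(1-t)Q-ts\,\mathrm{Id}\|\le\frac{\eta\Lambda}n+2(ts)^2+\frac{8\Lambda^2}{n^2}\le\frac\kappa{2n}+\frac{ts}4.$$
Since $\kappa/n\le s/4$, it follows that $M^t\succeq\gamma_t^{-1}\mathrm{Id}$, where $\gamma_t=2/(\kappa/n+ts)$. At $t=0$ this is the first claim.

Exponential tilts by linear functions leave $M^t$ unchanged. By (3), they all have covariance at most $\gamma_t\mathrm{Id}$. So the centred log moment generating function of $\pi^t$ is at most $\gamma_t\|\cdot\|^2/2$. Writing $m(\cdot)$ for the mean, the entropy inequality gives
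$$\|m(\mu^t)-m(\pi^t)\|^2\le2\gamma_t\mathrm{KL}(\mu^t\|\pi^t).$$

Let $\mathcal D(t)=\mathbb E\,\mathrm{KL}(\mu^t\|\pi^t)$, with $X\sim\mu$. By the chain rule, $\mathcal D(0)-\mathcal D(t)$ is the relative entropy between the two laws of the observation path. In its own filtration, that path is Brownian motion with bounded drift $\Gamma m(\mu^t)$ or $\Gamma m(\pi^t)$. Girsanov's theorem gives
$$\mathcal D(0)-\mathcal D(t)=\frac12\int_0^t\mathbb E\|\Gamma\{m(\mu^u)-m(\pi^u)\}\|^2\,du.$$
Thus $\mathcal D'\ge-s\gamma_t\mathcal D$, and integration yields
$$\mathrm{KL}(\mu\|\pi)\le(1+ns/\kappa)^2\,\mathcal D(1).\tag{6}$$

*Step 2: the remaining interaction is weak.* We check (4) for $\nu=\pi^1$, for every value of $Z_1$. Its second differences are $s\,\mathrm{Id}+H-Q$. Fix $i$ and $x''$. Let $\nu_0=\nu_i(\cdot|x'')$ have mode $b_0$, and put $\psi(b)=\sqrt s\,|b-b_0|$.

The second differences of $-\log\nu_0$ are at least $s/2$. Hence $\nu_0(b_0\pm j)e^{sj(j-1)/4}$ is non-increasing in $j\ge0$. On either side of the mode, $|b-b_0|$ is therefore stochastically dominated by the law proportional to $e^{-sj(j-1)/4}$. Comparison with Gaussian integrals gives
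$$\mathbb E_{\nu_0}e^{4\psi}\le C_0,$$
for an absolute constant $C_0$.

Write $\nu_i(\cdot|x)=\nu_0e^{g_x}/\mathbb E_{\nu_0}e^{g_x}$, with $g_x(b_0)=0$. If $x,x'$ differ only at $j$, each increment of $g_x-g_{x'}$ is a sum of at most $w$ mixed second differences. It is thus bounded by $\tau_{ij}=\eta wG_{ij}/n$. Since $\sum_j\tau_{ij}\le\tau\le\sqrt s$,
$$|g_x|\le\psi,\qquad|e^{g_x}-e^{g_{x'}}|\le(\tau_{ij}/\sqrt s)\,e^{2\psi}.$$
The normalising constants lie in $[1/C_0,C_0]$ and differ by at most $C_0\tau_{ij}/\sqrt s$. So (4) holds with $a_{ij}=C_1\tau_{ij}/\sqrt s$, where $C_1$ is absolute. By the choice of $s$, the row and column sums of $a$ are at most $1/2$.

*Step 3: conclusion.* Lemma 4 gives $\mathcal D(1)\le3\sum_i\mathbb E\,\mathcal E_i(\mu^1|\pi^1)$. The chain rule for $(X_i,Z)$, given the other coordinates of $X$, shows that $\mathbb E\,\mathcal E_i(\mu^1|\pi^1)\le\mathcal E_i(\mu|\pi)$. Combine this with (6) and $ns\le C(1+\eta^2w^2/n)$. ∎

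### A.3 Proof of Theorem 1

Let $y\in\mathcal Y$. By Lemma 2, Proposition 1 applies with $w=4Lr$ and a constant multiple of $G$. Its entropy constant is at most $CK$. Also
$$\max_{\mathcal B}V-\min_{\mathcal B}V\le Cdw\eta\le Cd\rho.\tag{7}$$

(a) Updating coordinate $i$ lowers $\mathrm{KL}(\mu\|\pi)$ by exactly $\mathcal E_i(\mu|\pi)$. By convexity and Proposition 1, a random update multiplies it by at most $1-c/(Kd)$. Its initial value is at most $Cd\rho$, by (7). Pinsker's inequality gives distance $\varepsilon$ from $\pi$ after the stated number of updates. Lemma 1 puts $\pi$ within $e^{-\rho}$ of $p(\cdot|y)$.

(b) For $0<\lambda\le2$, Proposition 1 applies to $\lambda V$ with $n/\lambda$ in place of $n$. So the mixing bound holds uniformly for $\pi_\lambda\propto e^{-\lambda V}$, and $\pi_0$ is sampled exactly. Let $\Phi(\lambda)=\log\sum_{\mathcal B}e^{-\lambda V}$. By (3),
$$\Phi''(\lambda)=\mathrm{Var}_{\pi_\lambda}V\le C(n/\lambda)d\eta^2\le Cd\rho/\lambda.$$
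Put $t_j=\lambda_{j+1}-\lambda_j$. Under $\pi_{\lambda_j}$, the variable $e^{-t_jV}$ has mean $e^{\Phi(\lambda_{j+1})-\Phi(\lambda_j)}$. Its second moment divided by its squared mean is
$$\exp\{\Phi(\lambda_j+2t_j)-2\Phi(\lambda_j+t_j)+\Phi(\lambda_j)\}.$$
For $j\ge1$ the exponent is at most $Cd\rho\,t_j^2/\lambda_j\le C$. For $j=0$ it is bounded by (7).

With exact samples, $\hat p$ is therefore unbiased for $e^{\Phi(1)}$, with relative variance at most $\varepsilon^2/8$ for the stated sample sizes. Chebyshev's inequality bounds the failure probability by $1/8$. There are $O(d\rho/\varepsilon^2)$ samples. Running each chain to accuracy $c\varepsilon^2/(d\rho)$ adds at most $1/8$. Finally, $1-e^{-\rho}\le e^{\Phi(1)}/p(y)\le1$.

(c) Divide the range of $x_i$ into blocks of at most $\lceil1/\eta\rceil$ consecutive integers, using $O(w\eta)=O(\rho)$ blocks. On each, $V$ varies by at most $C$. One evaluation per block gives a piecewise constant rejection envelope with acceptance probability at least $c$. ∎

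### A.4 Proof of Theorem 2

Constants may now depend on $d_\theta$. Let $\pi_\theta$ denote $\pi$ at parameter $\theta$, and define
$$p^\circ_\theta(y)=\mathbb I[\theta\in U]\sum_{x\in\mathcal B}p_\theta(x,y),\qquad\ell(\theta)=\log p_\theta^\circ(y).$$
A realisation typical under $\theta$ has $x\in\mathcal B$ and $\theta\in U$. Lemma 1 thus gives, for every $\theta\in\Theta$,
$$p_\theta^\circ\le p_\theta,\qquad\mathbb E_{\theta^*}\frac{p_\theta(y)-p^\circ_\theta(y)}{p_{\theta^*}(y)}\le e^{-2\rho}.\tag{8}$$
We work on the set $\mathcal Y$ associated with $\theta^*$.

*Step 1: concavity.* Regard $n\theta$ as additional coordinates. The Hessian bounds of Lemma 2 used only the row sums of $A$, so they still hold. Now $G_{i\theta}\le C$ and $G_{\theta\theta}\le Cd$. For a unit vector $u$, put $f=u\cdot\partial_\theta V$ and $\gamma=Q_{x\theta}u$. Throughout $\mathcal B\times U$,
$$\|\gamma\|\le C\sqrt d,\qquad\|\Delta f-\gamma\|\le C\eta\sqrt d,\qquad\|M-Q_{xx}\|\le C\eta/n,$$
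$$\|Q_{\theta\theta}\|\le Cnd,\qquad\|\partial_\theta^2V-Q_{\theta\theta}\|\le C\eta nd.$$
By Assumption 4,
$$u^\top\mathcal Iu=\min_h\|\Sigma^{-1/2}(D_x\zeta\,h+D_\theta\zeta\,u)\|^2\in[cnd,Cnd].$$
Differentiating the finite sum gives
$$-u^\top\nabla^2\ell\,u=\mathbb E_{\pi_\theta}[u^\top\partial_\theta^2V\,u]-\mathrm{Var}_{\pi_\theta}f.$$
By (3), the variance is at most $\gamma^\top Q_{xx}^{-1}\gamma+C\eta nd$. Hence, on $U$,
$$\mathcal I-C\eta nd\,\mathrm{Id}\preceq-\nabla^2\ell\preceq Cnd\,\mathrm{Id}.\tag{9}$$

*Step 2: the matching curvature bound.* Fix $a>0$ and let $\|\theta-\theta^*\|\le a/\sqrt{nd}$. Let $\mathcal W$ be the event that some coordinate is within one step of an end of its range in $\mathcal B$. Such points are atypical under $\theta^*$, so $\pi_{\theta^*}(\mathcal W)\le2e^{-\rho}$.

Put $\theta'=2\theta-\theta^*$, which lies in $U$ for large $n$. Since $V_{\theta'}+V_{\theta^*}-2V_\theta\le Ca^2$ and $\ell$ is concave,
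$$\sum_x\frac{\pi_\theta(x)^2}{\pi_{\theta^*}(x)}\le\exp\{Ca^2+\ell(\theta')+\ell(\theta^*)-2\ell(\theta)\}\le e^{Ca^2}.$$
Cauchy–Schwarz gives $\pi_\theta(\mathcal W)=O(e^{-\rho/2})=o(1/n)$.

Apply (1) and (2) to the linear function $g(x)=h\cdot x$, where $h=Q_{xx}^{-1}\gamma$ and so $\|h\|^2\le Cn^2d$. We have $b_i=1+O(\eta)$ outside $\mathcal W$, and $b_i\le C$ everywhere. Both $\mathbb E[f\mathcal Lg]$ and $\mathbb E(\mathcal Lg)^2$ therefore equal
$$\gamma^\top Q_{xx}^{-1}\gamma+O\big(\{\eta+n\pi_\theta(\mathcal W)\}nd\big).$$
As $\mathbb E\mathcal Lg=0$, we have $\mathrm{Var}f\ge2\mathbb E[f\mathcal Lg]-\mathbb E(\mathcal Lg)^2$. Together with Step 1, this gives
$$-\nabla^2\ell(\theta)=\mathcal I+o(nd),\quad\text{uniformly for }\|\theta-\theta^*\|\le a/\sqrt{nd}.\tag{10}$$

*Step 3: the maximiser.* At $\theta^*$, the complete-data score is the martingale sum
$$-\partial_\theta V=\sum_v\sigma_v^{-2}N_v\,\partial_\theta p_v\,\zeta_v.$$
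Let $\Psi$ be this sum stopped after the first residual exceeding $r$ in absolute value. By the extension argument in Lemma 1, its coefficients are bounded and $\mathbb E\|\Psi\|^2\le Cnd$. It equals the score on typical realisations, and the score is at most $Crd$ on $\mathcal B$. For $y\in\mathcal Y$, therefore,
$$\|\nabla\ell(\theta^*)\|\le2\,\mathbb E[\|\Psi\|\mid y]+Crde^{-\rho}=O_P(\sqrt{nd}).$$
By (9), the maximiser $\theta^\dagger$ of $\ell$ on $U$ is within $O_P((nd)^{-1/2})$ of $\theta^*$. It is interior with probability tending to one, since $\|\theta^*-\theta^\circ\|\le L\eta$ and $\eta\sqrt{nd}\to\infty$.

*Step 4: computation.* Suppose first that Algorithm 3 uses exact samples. Its gradient estimate is unbiased for $\nabla\ell$, with mean squared error at most $Cnd/\rho$ by Step 1. By (9), the exact projected gradient map is a contraction with fixed point $\theta^\dagger$. So the iterates satisfy
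$$nd\,\mathbb E\|\theta_{j+1}-\theta^\dagger\|^2\le(1-c)\,nd\,\mathbb E\|\theta_j-\theta^\dagger\|^2+C/\rho.$$
The initial value is at most $Cd\rho$, so the final value is $O(1/\rho)$.

The mixing bound of A.3 holds throughout $U$. Running each of the $O(\rho^2)$ chains for $CKd\rho$ updates gives total variation error $O(\rho^2e^{-\rho})$ altogether. Thus $\hat\theta-\theta^\dagger=o_P((nd)^{-1/2})$.

*Step 5: conclusions.* By (10) and $\nabla\ell(\theta^\dagger)=0$, Taylor's theorem gives (a) with $p^\circ$ in place of $p$. The resulting log ratio is tight, so (8) transfers it to $p$.

For (b), put $t=\sqrt{nd}(\theta-\theta^\dagger)$. By (9), $e^{\ell(\theta)-\ell(\theta^\dagger)}\le e^{-c\|t\|^2}$. By (10), it equals $\exp\{-t^\top\mathcal It/(2nd)+o_P(1)\}$ uniformly for bounded $t$. So the posterior formed from $p^\circ$ is within $o_P(1)$ of $\mathcal N(\theta^\dagger,\mathcal I^{-1})$. With probability tending to one, its normalising constant is at least $c'(nd)^{-d_\theta/2}p_{\theta^*}(y)$, where $c'>0$ depends on the prior. Integrating (8) against the prior shows that the omitted mass is $O_P(e^{-2\rho})p_{\theta^*}(y)$, which is of smaller order. Step 4 lets us replace $\theta^\dagger$ by $\hat\theta$.

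For (c), fix $t$ and put $\theta_n=\theta^*+t/\sqrt{nd}$. The proof of (a) applies equally with true value $\theta_n$, so $\log(p_{\theta^*}/p_{\theta_n})$ is tight under $\theta_n$. By Le Cam's first lemma [19, Lemma 6.4], every weak limit of $p_{\theta_n}/p_{\theta^*}$ under $\theta^*$ then has mean one.

Take a subsequence along which $\mathcal I/(nd)$ tends to a deterministic $\mathcal I_\infty$ and $\mathcal I(\hat\theta-\theta^*)/\sqrt{nd}\Rightarrow\Xi$. By (a), $\mathbb E\exp(t\cdot\Xi)=\exp(t^\top\mathcal I_\infty t/2)$ for every $t$. Hence $\Xi\sim\mathcal N(0,\mathcal I_\infty)$. Every subsequence has a further subsequence of this kind, which proves (c). ∎

## B Proofs for section 7

**Proof of Proposition 2.** On the stated neighbourhood of $\bar z$, $D\zeta=\mathrm{Id}-P$, where $P$ is strictly block triangular with bounded absolute row and column sums. Thus $(D\zeta)^{-1}=\sum_{j<L_0}P^j$ is bounded. This gives the first part of Assumption 3.

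Induction over layers gives $\|z-\bar z\|_\infty\le C\|\zeta(z)\|_\infty$ whenever the right side is at most $n/L_0$. This is the pilot bound, and it puts $\mathcal R$ inside the neighbourhood for large $L$.

Under Assumption 4 and on typical data, $(x^\circ,y,n\theta^\circ)$ is within $Cr$ of $(\bar z,n\theta^*)$. By the estimates in Lemma 2 and Step 1 of A.4, evaluating $\mathcal I$ at this deterministic point changes it by $O(\eta nd)$. ∎

**Proof of Proposition 3.** A node with non-constant $p_v$ equals its report minus that report's residual, divided by the reporting probability. Every other hidden node equals $p_vN_v(z)+\zeta_v$, with $p_v$ constant. Substituting these identities, the compartment sizes in each patch satisfy
$$X_t=P_tX_{t-1}+w_t.$$
Here $w_t$ is affine in the patch's reports and residuals at time $t$, with bounded coefficients. The matrix $P_t$ is the mean transition matrix with the non-constant probabilities set to zero. It is nonnegative, with column sums at most $1-1/L_0$.

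Patches have bounded size, so products of the $P_t$ decay geometrically in any norm. Summing gives the identity
$$x=\Phi_0+\Phi_1y+\Phi_2\zeta(x,y),\tag{11}$$
where $\Phi_2$ has bounded absolute row and column sums. Take $x^\circ=\Phi_0+\Phi_1y$, computed by running the recursion with zero residuals. Differentiating (11) gives $h=\Phi_2D_x\zeta\,h$. Both parts of Assumption 3 follow. ∎

**Proof of Proposition 4.** Take a realisation with residuals at most $n/L$, completed at the deleted nodes as in Lemma 1. In each patch, $S_t+E_t+I_t$ is at most $\delta$ times its previous value plus $(\alpha+4/L)n$. So it is at most $Cn$.

For large $L$, $S_t\ge F^0_t\ge\alpha n/2$. Since $\iota>0$, we obtain in turn
$$E_t\ge F_t^{SE}\ge cn,\qquad I_t\ge F_t^{EI}\ge cn,\qquad F_t^{IR}\ge cn,$$
uniformly in time. These bounds persist on $\mathcal R$ for large $L$, giving Assumption 1. The row and column bounds on $\beta$ give Assumption 2.

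Write $\doteq$ for equality up to a fixed multiple of one residual. Then
$$F^{IR}_t\doteq Y_t/q,\qquad\bar I_t\doteq F_t^{IR}/p_I,\qquad F_t^{EI}\doteq\bar I_{t+1}/\delta-\bar I_t+F_t^{IR},$$
$$\bar E_t\doteq F_t^{EI}/p_E,\qquad F_t^{SE}\doteq\bar E_{t+1}/\delta-\bar E_t+F_t^{EI},\qquad F^0_t\doteq\alpha n,$$
$$\bar S_1\doteq\delta S_0,\qquad\bar S_{t+1}\doteq\delta(\bar S_t-F_t^{SE}+F^0_t).$$
These identities recover $F^{IR},\bar I$ up to time $T$, then $F^{EI},\bar E$ up to $T-1$, then $F^{SE},\bar S$ up to $T-2$, together with the births. This covers every retained count. As $\delta<1$, the counts satisfy an identity of the form (11). It involves neither $\theta$, $\xi$ nor the infection residuals. Both bounds in Assumption 3 therefore hold for the count coordinates.

At an infection node $v$,
$$\xi_t\Big(\iota+\theta\sum_l\beta_{kl,t}\bar I_{l,t}/n\Big)=-\log\Big(1-\frac{F_t^{SE}-\zeta_v}{\bar S_t}\Big).\tag{12}$$
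On the range just established, this expresses $n\xi_t$ as a Lipschitz function of $\zeta_v$ and the counts. Its derivative matrix has bounded absolute row and column sums. Substituting the pilot counts and $\zeta_v=0$ gives a pilot for $n\xi_t$, and differentiating gives the Euclidean bound. This proves Assumption 3.

If $\xi\equiv1$ and the row sums of $\beta$ are bounded below, solve (12) for $\theta$ at any one infection node to obtain $\theta^\circ$. Each of the $J(T-2)\ge cd$ infection nodes has $|\partial_\theta\zeta_v|\ge cn$. The other residuals already give $\|h\|\le C\|D_x\zeta\,h+D_\theta\zeta\,u\|$. The infection residuals then give the same bound for $n\sqrt d\,|u|$. This proves Assumption 4. ∎
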